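\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}

\newcommand\E{\operatorname{\mathbb{E}}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dS{\mathcal{S}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Triangle packings in randomly perturbed graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Liu, Wang and Yan proved that if $G_d$ is a $dn$-regular graph on $n$ vertices and $p>2d/(1+2d)$, then with high probability all but $o(n^2)$ edges of $G_d\cup G(n,p)$ can be partitioned into triangles. Their argument rests on Szemer\'edi's regularity lemma and the Haxell--R\"odl theorem.

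In this note, we give a short proof from first principles. We remove triangles along randomly relabelled copies of the triple system $x+y+z=0$ in $\Z_n$, and compute the expected number of remaining edges by induction. No regularity lemma, packing theorem or concentration inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in extremal combinatorics is to decide how much of a graph can be split into triangles. A family of pairwise edge-disjoint triangles of a graph $G$ is called a \emph{triangle packing}, and $\nu(G)$ denotes the largest size of such a family. If $G$ has $n$ vertices, a packing is \emph{near-perfect} when it misses only $o(n^2)$ edges. Nash-Williams conjectured that every large graph with $\delta(G)\ge 3n/4$, even degrees and $3\mid e(G)$ has a packing that misses no edge at all, and a proof was recently given by Delcourt and Postle~\cite{DP}. For dense random graphs, near-perfect packings are supplied by the nibble method of R\"odl~\cite{Rodl} and Frankl and R\"odl~\cite{FR}.

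Between these two settings lies the \emph{randomly perturbed} model of Bohman, Frieze and Martin~\cite{BFM}, in which the edges of $G(n,p)$ are added to a given graph. Cheng, Liu, Wang and Yan~\cite[Theorem 1.2]{CLWY} proved the following theorem for this model.

\begin{theorem}\label{thm:main}
Fix $d>0$ and $2d/(1+2d)\le p\le 1$. If $G_d$ is any $dn$-regular graph on $n$ vertices, then with high probability $G=G_d\cup G(n,p)$ has a triangle packing that leaves only $o(n^2)$ edges uncovered.
\end{theorem}

They state the result for $p>2d/(1+2d)$, and show that this bound cannot be lowered when $d\le 1/2$. The case of equality needs no extra work in our argument. Their proof, the only one we are aware of, takes a Szemer\'edi partition of $G$ and weights the triangles of the reduced graph by an explicit formula. A counting lemma lifts these weights to a fractional packing of $G$, which is then rounded by the theorem of Haxell and R\"odl~\cite{HR}. The latter in turn depends on the regularity lemma and on a hypergraph matching theorem.

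Our purpose is to prove Theorem~\ref{thm:main} without any of these tools. Let us describe the idea. Label the vertices at random by the elements of $\Z_n$. The triangles whose labels sum to zero are edge-disjoint, so any of those present in the graph can be removed simultaneously. We remove each with a suitable probability, and repeat with a fresh labelling. As far as any bounded set of edges can tell, a round keeps the edges independent and multiplies all their probabilities by the same factor, up to an error $O(1/n)$. After many rounds the expected number of remaining edges is therefore small, and Markov's inequality finishes the proof.

Several ingredients come from earlier work. The weighting in Lemma~\ref{lem:weight} is, up to scaling, the leading term of the formula in~\cite[Lemma 2.1]{CLWY} when all weighted degrees are equal. We apply it to the edge probabilities themselves rather than to a reduced graph. Packing in random rounds is the idea of the nibble~\cite{Rodl,FR}, and Kahn~\cite{Kahn} gave a version guided by fractional weights. Asymptotic independence over a bounded time also underlies the analyses of random greedy packing by Spencer~\cite{Spencer} and by R\"odl and Thoma~\cite{RT}. Zero-sum triples and the random relabelling of a design are both folklore. Our contribution is to use such a system as one round, so that chosen triangles never conflict, and to average over $G$ and all the rounds together, so that no pseudorandom property has to be maintained.

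Section~\ref{sec:toolkit} contains two short lemmas, from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}. We close with some comments in Section~\ref{sec:concluding}.

\section{Toolkit}\label{sec:toolkit}

Throughout, $d$, $p$ and $G$ are as in Theorem~\ref{thm:main}, and $K_n$ is the complete graph on $V=V(G)$. We identify subgraphs of $K_n$, including triangles, with their edge sets, and write $V(F)$ for the set of endpoints of the edges of $F$. The edges $e\in K_n$ belong to $G$ independently, with probabilities
\[
w_e:=\begin{cases}1&\text{if } e\in G_d,\\ p&\text{otherwise.}\end{cases}
\]
For $F\subseteq K_n$, set $w(F):=\prod_{e\in F}w_e=\Prob(F\subseteq G)$. Constants in $O(\cdot)$ may depend on the fixed integers $t$ and $k$ below, but on nothing else, and $n$ is assumed large compared with $t$ and $k$.

\subsection{A triangle-weighting from the edge probabilities}
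Set $q:=d+(1-d)p$, and give each triangle $xyz$ of $K_n$ the weight
\[
h(xyz):=w_{xy}+w_{xz}+w_{yz}-2q.
\]

\begin{lemma}\label{lem:weight}
Every triangle $T$ of $K_n$ satisfies $0\le h(T)\le 3$, and every edge $xy$ of $K_n$ satisfies
\[
\frac1{n-2}\sum_{z\notin\{x,y\}}h(xyz)=w_{xy}+O(1/n).
\]
\end{lemma}

\begin{proof}
We have $3\ge h(T)\ge 3p-2q=(1+2d)p-2d\ge0$. Since $G_d$ is $dn$-regular, every vertex $x$ satisfies $\sum_{z\ne x}w_{xz}=dn+p(n-1-dn)=qn-p$. Hence each of $w_{xz}$ and $w_{yz}$ has average $q+O(1/n)$ over $z\notin\{x,y\}$, and these two averages cancel the term $-2q$.
\end{proof}

\subsection{Random zero-sum triangles}
A \emph{labelling} is a bijection $\pi:V\to\Z_n$. Let $\dS_\pi$ be the family of triangles $xyz$ of $K_n$ with $\pi(x)+\pi(y)+\pi(z)=0$. For an edge $e=xy$, let $z_e$ be the vertex with label $-\pi(x)-\pi(y)$. A member of $\dS_\pi$ containing $e$ must have $z_e$ as its third vertex, so the triangles in $\dS_\pi$ are pairwise edge-disjoint.

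Call $\pi$ \emph{good} for $F\subseteq K_n$ if the vertices $z_e$, $e\in F$, are distinct and lie outside $V(F)$.

\begin{lemma}\label{lem:label}
Let $F\subseteq K_n$ have $k$ edges, and let $\pi$ be a uniformly random labelling. Then
\begin{enumerate}
\item[(i)] $\pi$ is good for $F$ with probability $1-O(1/n)$;
\item[(ii)] conditional on this event, $(z_e)_{e\in F}$ is a uniformly random sequence of $k$ distinct vertices outside $V(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The labelling fails to be good exactly when
\[
\pi(x)+\pi(y)+\pi(v)=0\qquad\text{or}\qquad \pi(x)+\pi(y)-\pi(x')-\pi(y')=0
\]
for some $xy\in F$ and $v\in V(F)$, or for some distinct $xy,x'y'\in F$, respectively. There are at most $3k^2$ such equations. Each involves at most four labels, and after collecting terms one of these has coefficient $\pm1$, even if $v\in\{x,y\}$ or the two edges meet. Revealing that label after the others in the equation, we see that the equation holds with probability at most $1/(n-3)$. This gives (i).

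For (ii), note that goodness depends only on the labels of $V(F)$. Fix any good choice of these labels. The $k$ values $-\pi(x)-\pi(y)$, $xy\in F$, are then distinct and unused, and the unused labels are assigned to $V\setminus V(F)$ by a uniformly random bijection.
\end{proof}

\section{Building a near-perfect triangle packing}\label{sec:main}

We now define the packing. Set $c:=p^3/3$, and for each triangle $T$ of $K_n$ let
\[
a(T):=\frac{c\,h(T)}{w(T)}.
\]
Since $w(T)\ge p^3$, Lemma~\ref{lem:weight} shows that $0\le a(T)\le1$.

\begin{construction}[Removal in rounds]\label{con:rounds}
Let $H_0:=G$. For $t\ge0$, round $t+1$ makes the following random choices, independently of $G$ and of all earlier rounds: choose a uniformly random labelling $\pi$, and mark each $T\in\dS_\pi$ independently with probability $a(T)$. Obtain $H_{t+1}$ from $H_t$ by deleting the edges of every marked triangle that is entirely contained in $H_t$.
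\end{construction}

The triangles deleted in the first $t$ rounds form a triangle packing of $G$ whose set of uncovered edges is $H_t$. Define
\[
u_0:=1,\qquad u_{t+1}:=u_t-cu_t^3.
\]
As $0<c<1$, this sequence is positive and decreasing. Its limit $u$ satisfies $u=u-cu^3$, so $u_t\to0$. The next proposition says that $H_t$ looks locally like a random graph with independent edges of probabilities $u_tw_e$. The probability is taken over both $G$ and the rounds.

\begin{proposition}\label{prop:product}
For all fixed integers $t,k\ge0$, every $F\subseteq K_n$ with $k$ edges satisfies
\[
\Prob(F\subseteq H_t)=\prod_{e\in F}(u_tw_e)+O(1/n).
\]
\end{proposition}

Let us first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A largest packing leaves $L:=e(G)-3\nu(G)$ edges uncovered, and $0\le L\le e(H_t)$ for every $t$. Proposition~\ref{prop:product} with $k=1$ gives
\[
\E[L]\le \sum_{e\in K_n}\Prob(e\in H_t)\le \big(u_t+O(1/n)\big)n^2
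\]
for each fixed $t$. Since $u_t\to0$, it follows that $\E[L]\le\eta_nn^2$ for some positive sequence $\eta_n\to0$ that does not depend on $G_d$. By Markov's inequality, $L\le\sqrt{\eta_n}\,n^2$ with probability at least $1-\sqrt{\eta_n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
We use induction on $t$, proving the statement for all $k$ at once. For $t=0$ it holds with no error. Assume it for $t$, let $F$ have $k$ edges, and let $\pi$ be the labelling of round $t+1$.

\medskip
\noindent\textbf{Step I: A fixed good labelling.}
Condition on a value of $\pi$ that is good for $F$; this does not change the distribution of $H_t$. For $e\in F$, let $T_e$ be the triangle formed by $e$ and $z_e$. These are $k$ distinct members of $\dS_\pi$, so they are edge-disjoint. Now $F\subseteq H_{t+1}$ if and only if $F\subseteq H_t$ and no $T_e$ is both marked and contained in $H_t$. The marks are independent of each other and of $H_t$, so inclusion--exclusion gives
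\[
\Prob(F\subseteq H_{t+1}\mid\pi)=\sum_{S\subseteq F}(-1)^{|S|}\,\Prob(F_S\subseteq H_t)\prod_{e\in S}a(T_e),
\qquad\text{where } F_S:=(F\setminus S)\cup\bigcup_{e\in S}T_e.
\]
The union defining $F_S$ is disjoint and has at most $3k$ edges. Thus, by the induction hypothesis,
\[
\Prob(F_S\subseteq H_t)=\prod_{e\in F\setminus S}(u_tw_e)\prod_{e\in S}\big(u_t^3\,w(T_e)\big)+O(1/n).
\]
Substitute this into the $2^k$ terms of the sum. Since $a(T_e)w(T_e)=c\,h(T_e)$, we obtain
\begin{equation}\label{eq:fixed}
\Prob(F\subseteq H_{t+1}\mid\pi)=\prod_{e\in F}\big(u_tw_e-cu_t^3\,h(T_e)\big)+O(1/n),
\end{equation}
uniformly over good $\pi$.

\medskip
\noindent\textbf{Step II: Averaging over the labelling.}
Regard the product in \eqref{eq:fixed} as a function of the sequence $(z_e)_{e\in F}$. It is defined for all $(n-2)^k$ sequences with $z_e\in V\setminus e$ for each $e$, and has absolute value at most $1$, because each factor is a difference of two numbers in $[0,1]$. By Lemma~\ref{lem:label}, $\Prob(F\subseteq H_{t+1})$ is within $O(1/n)$ of the average of this function over sequences of distinct vertices outside $V(F)$. There are at least $(n-3k)^k$ of these, so averaging over all $(n-2)^k$ sequences instead changes the result by $O(1/n)$. The latter average factorizes, and Lemma~\ref{lem:weight} yields
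\begin{align*}
\Prob(F\subseteq H_{t+1})
&=\prod_{xy\in F}\bigg(u_tw_{xy}-\frac{cu_t^3}{n-2}\sum_{z\notin\{x,y\}}h(xyz)\bigg)+O(1/n)\\
&=\prod_{e\in F}\big((u_t-cu_t^3)\,w_e\big)+O(1/n).
\end{align*}
As $u_t-cu_t^3=u_{t+1}$, the induction is complete.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The value $2d/(1+2d)$ entered the proof only through the inequality $3p\ge2q$ in Lemma~\ref{lem:weight}. The same inequality governs the extremal example of~\cite{CLWY} for $d\le1/2$. There $G_d$ is bipartite with equal parts, and with high probability $G$ has $(q+o(1))n^2/2$ edges, of which $(p+o(1))n^2/4$ lie inside the parts. Each triangle uses one of the latter, so every packing misses at least $(2q-3p-o(1))n^2/4$ edges.

The particular form of $G$ also played little role. The argument applies unchanged to any random graph with independent edges in which every edge has probability at least a constant $p>0$ and every expected degree is $qn+O(1)$, where $q\le 3p/2$.

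\end{document}
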